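\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{Notation}{Notation}

\newcommand{\capac}{\operatorname{cap}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of large-scale conformal rigidity\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A conformal change of metric can destroy the large-scale geometry of a
manifold. If the Euclidean metric of $\Rr^3$ is divided by $1+|x|^2$, it
remains complete, but the spheres about the origin now have bounded
diameter, and the space is quasi-isometric to a ray. Maillot~\cite{M}
asked whether the quasi-isometry type can still change when both metrics
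are required to look like finitely generated groups.

We use his terminology. An isometric group action is \emph{geometric} if
it is proper and cocompact. A complete Riemannian manifold has
\emph{bounded geometry} if, for some $\epsilon>0$, its $\epsilon$-balls
all embed isometrically in one compact Riemannian manifold. We need only
two consequences of this condition: the sectional curvature is bounded,
and the injectivity radius has a positive lower bound. A complete manifold
with a geometric action has bounded geometry, and the acting group is
finitely generated and quasi-isometric to it~\cite[I.8.19]{BH}.

\begin{defi}
A complete Riemannian manifold $X_0$ with a geometric group action is
\emph{large-scale conformally rigid} if the following holds. Whenever a
complete manifold $X$ of bounded geometry is conformal to $X_0$ and
quasi-isometric to a finitely generated group $\Gamma$, the group $\Gamma$
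is quasi-isometric to $X_0$.
\end{defi}

The purpose of this note is to give a short proof of the following result.

\begin{theo}\label{main}
Every complete Riemannian manifold which is homeomorphic to $\Rr^3$ and
admits a geometric group action is large-scale conformally rigid.
\end{theo}

Maillot's main theorem~\cite[Theorem~1.1]{M} is this statement under the
additional hypothesis of conformal flatness. In its harder, `hyperbolic'
case, his proof combines a Bloch principle, area estimates, Loewner's
inequality and surgery on systems of curves.

The shortest alternative that we know in the literature treats that case
by another theorem: quasiconformal maps between $n$-manifolds of bounded
geometry and isoperimetric dimension greater than $n$ are
quasi-isometries. Pansu~\cite{P} quotes this as classical, and F\"assler,
Le~Donne, Nicolussi~Golo, Ottazzi and Pansu~\cite{FLNOP} prove it for
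metric measure spaces. The strategy, which goes back to Gr\"otzsch and
Ferrand~\cite{F}, is to show that a connected set of large diameter has
large capacity. Starting from a group, this takes four steps. One derives
an isoperimetric inequality from growth~\cite{CS}, transfers it to the
manifold~\cite{K}, deduces a bound for capacity in terms of volume, and
handles thin sets by means of monotone functions and estimates for their
oscillation.

We keep the strategy, but replace the four steps by one computation
(Proposition~\ref{key}), in which a function is averaged along a random
chain of balls. Its analytic input is the Poincar\'e inequality on a
Euclidean ball. Chains of balls are a standard tool for bounding
capacities, see~\cite{HK}, and so are random paths, see~\cite{BPP,LP}.
Spreading mass by a uniform element of a ball in the group is the device
of Coulhon and Saloff-Coste~\cite{CS}. The only deep result we use is
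Gromov's polynomial growth theorem, on which \cite{M} also relies.

Section~\ref{sec:groups} recalls what is needed about capacity and growth,
and divides groups into a parabolic and a hyperbolic type. These are
treated in Sections~\ref{sec:par} and~\ref{sec:hyp} respectively.
Section~\ref{sec:final} comments on the scope of the argument.

\begin{Notation}
Manifolds are connected, and balls $B(x,r)$ are closed. We write $|A|$ for
the cardinality or the volume of $A$, and $u_B$ for the mean of a function
$u$ over a ball $B$. A finitely generated group carries the left-invariant
word metric of a finite symmetric generating set containing the identity
$e$. The letter $C$ stands for positive constants, which may change from
one occurrence to the next and depend only on the spaces and
quasi-isometries that have been fixed.
\end{Notation}

\section{Discrete groups and capacity}\label{sec:groups}

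By a \emph{model} of a finitely generated group $\Gamma$ we mean a
complete Riemannian $3$-manifold $X$ of bounded geometry which is
quasi-isometric to $\Gamma$. Multiplying the metric by a large constant
affects neither its conformal class nor its quasi-isometry class. By the
comparison theorems of Rauch and Bishop, we may therefore assume that
every model has these two properties:
\begin{itemize}
\item[(B1)] for each $x$, the map $\exp_x$ is a diffeomorphism from the
Euclidean ball of radius $2$ onto $B(x,2)$, and distorts lengths by a
factor at most $2$;
\item[(B2)] $\sup_x|B(x,R)|<\infty$ for each $R$.
\end{itemize}

\subsection{A review of capacity}

\begin{defi}
The \emph{capacity} of a compact subset $K$ of a model $X$ is
\[
\capac(K)=\inf_u\int_X|\nabla u|^3,
\]
where $u$ ranges over the compactly supported Lipschitz functions equal to
$1$ on $K$.
\end{defi}

Capacity is monotone in $K$. It is preserved by conformal diffeomorphisms,
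because multiplying the metric by $\mu^2$ multiplies $|\nabla u|^3$ by
$\mu^{-3}$ and the volume element by $\mu^3$. Testing with the function of
$d(x,\cdot)$ that decreases linearly from $1$ to $0$ on $[r,2r]$, we find
\begin{equation}\label{upper}
\capac(B(x,r))\le r^{-3}\,|B(x,2r)|.
\end{equation}

\subsection{Growth}

\begin{theo}[Gromov, van den Dries--Wilkie, Bass]\label{growth}
A finitely generated group $\Gamma$ is of one of the following types:
\begin{itemize}
\item[\rm(P)] $\Gamma$ is virtually $\Zz^k$ with $0\le k\le3$;
\item[\rm(H)] $|B(e,r)|\ge r^4/C$ for all $r\ge1$.
\end{itemize}
\end{theo}

\begin{proof}
If (H) fails, then $\liminf_{r\to\infty}|B(e,r)|/r^4=0$. Gromov's
theorem~\cite{G}, in the form given in~\cite{DW}, says that a group whose
growth is polynomially bounded along an unbounded sequence of radii is
virtually nilpotent. So $\Gamma$ has a torsion-free nilpotent subgroup $N$
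of finite index. By~\cite{B}, $|B(e,r)|$ is comparable to $r^k$, where
$k=\sum_i i\operatorname{rank}(N_i/N_{i+1})$ and $(N_i)$ is the lower
central series of $N$. Thus $k\le3$. For nonabelian $N$ the first two
ranks are at least $2$ and $1$, which would give $k\ge4$. Hence
$N\cong\Zz^k$.
\end{proof}

For infinite groups, these types correspond to the $3$-parabolic and
$3$-hyperbolic cases of~\cite{M}. We will not need this fact.

\begin{lem}\label{bounded}
In a model $X$ of a group of type {\rm(P)}, the capacities of all compact
sets have a common upper bound.
\end{lem}

\begin{proof}
Let $\phi:\Zz^k\to X$ be a quasi-isometry, with $k\le3$. For $r\ge1$, the
ball $B(\phi(0),2r)$ is covered by balls of a fixed radius centred at the
points $\phi(g)$ with $d(0,g)\le Cr$. By (B2) its volume is at most
$Cr^3$. So \eqref{upper} gives $\capac(B(\phi(0),r))\le C$, and every
compact set lies in such a ball.
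\end{proof}

\section{The parabolic case}\label{sec:par}

This is the only place where the topology of the manifold matters.

\begin{theo}\label{par}
If a group of type {\rm(P)} has a model $X$ homeomorphic to $\Rr^3$, then
it is virtually $\Zz^3$.
\end{theo}

The idea is Maillot's~\cite[Section~3]{M}: near infinity, $\Rr^3$ is
connected and simply connected, while the line fails the first condition
and the plane fails the second. Making the quasi-isometry continuous at
the outset shortens the argument.

\begin{proof}
There is a quasi-isometry $f:X\to\Rr^k$, where the group is virtually
$\Zz^k$. As $X$ is complete and noncompact, $k\ne0$. Take a locally finite
partition of unity $(\psi_i)$ with each $\psi_i$ supported in some ball
$B(y_i,1)$. The map $F=\sum_i\psi_i f(y_i)$ is continuous and at bounded
distance from $f$, so it is a quasi-isometry too. The set $F^{-1}(0)$ is
bounded, and hence lies in the image $Z$ of a closed round ball under a
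homeomorphism $\Rr^3\to X$. Thus $X-Z$ is connected and simply connected,
$F(X-Z)$ misses $0$, and $F(Z)$ is bounded.

If $k=1$, then $F(X-Z)$ is a connected subset of $\Rr-\{0\}$ which is
unbounded in both directions. This is absurd.

If $k=2$, let $m$ be a positive integer and let $\sigma:[0,m]\to\Rr^2$ run
at unit speed around the circle of length $m$ centred at $0$. Choose
points $\ell(0),\ell(1),\dots,\ell(m)=\ell(0)$ in $X$ with
$|F(\ell(i))-\sigma(i)|\le C$, and join them in order by minimizing
geodesics. These have bounded length, so the resulting loop $\ell$
satisfies $|F\circ\ell-\sigma|\le C$, with $C$ independent of $m$. For
large $m$, the loop $F\circ\ell$ therefore winds once around $0$ and
misses $F(Z)$. But then $\ell$ lies in $X-Z$ and is null-homotopic there,
so $F\circ\ell$ is null-homotopic in $\Rr^2-\{0\}$, a contradiction.
\end{proof}

\section{The hyperbolic case}\label{sec:hyp}

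Everything in this case follows from one estimate.

\begin{prop}\label{key}
Let $X$ be a model of a group $\Gamma$ of type {\rm(H)}. If $K\subset X$
is the image of a path whose endpoints are at distance $D\ge1$, then
$\capac(K)\ge D^{1/4}/C$.
\end{prop}

We will build a chain of balls, indexed by $\Zz$, which shrinks to a
random point of $K$ in one direction and follows a random path in $\Gamma$
in the other. Along the chain, the expected mean of a test function drops
from $1$ to $0$. Since a given point of $X$ is unlikely to lie near any
given link, this requires a large gradient.

\subsection{A random path in the group}

\begin{lem}\label{path}
In a group $\Gamma$ of type {\rm(H)} there is a random sequence
$w_1=e,w_2,w_3,\dots$ with $d(w_j,w_{j+1})\le1$ and
\[
\PP(w_j=g)\le Cj^{-4}\qquad\text{for all }j\ge1,\ g\in\Gamma.
\]
\end{lem}

\begin{proof}
Choose $h_0,h_1,\dots$ independently, with $h_k$ uniform in $B(e,2^k)$.
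Spell $h_k$, by a fixed rule, as a word of exactly $2^k$ generators
(recall that $e$ is one). Concatenate these words, and let $w_j$ be the
product of the first $j-1$ letters. If $2^{k+1}\le j<2^{k+2}$, then
$w_j=ah_kb$, where $a=h_0\cdots h_{k-1}$ and $b$ is a prefix of the word
for $h_{k+1}$. Since $(a,b)$ is independent of $h_k$,
\[
\PP(w_j=g)=\PP(h_k=a^{-1}gb^{-1})\le|B(e,2^k)|^{-1}\le Cj^{-4}.\qedhere
\]
\end{proof}

\subsection{Mean value and capacity estimates}

Let $X$ and $\Gamma$ be as in Proposition~\ref{key}. Fix a quasi-isometry
$\phi:\Gamma\to X$ and an integer $L\ge1$ such that every point of $X$ is
within $L$ of some point of $\phi(\Gamma)$, and
\begin{equation}\label{qi}
L^{-1}d(g,h)-L\le d(\phi(g),\phi(h))\le L\,d(g,h)\qquad(g,h\in\Gamma).
\end{equation}
No additive constant is needed on the right, since $d(g,h)\ge1$ for
$g\ne h$. For a ball $B=B(x,r)$ we put $B^*=B(x,2Lr)$.

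\begin{lem}\label{means}
Let $B=B(x,r)$ and $B'=B(y,s)$, where $0<r/2\le s\le r\le1$ and
$d(x,y)\le Lr$. Every Lipschitz function $u$ on $X$ satisfies
\[
|u_B-u_{B'}|\le C\,\|\nabla u\|_{L^3(B^*)}.
\]
\end{lem}

\begin{proof}
Suppose first that $d(x,y)\le r$, and let $A=B(x,2r)$. By (B1), the
Euclidean Poincar\'e inequality and H\"older's inequality, there is a
number $a$ with
\[
\int_A|u-a|\le Cr\int_A|\nabla u|\le Cr^3\,\|\nabla u\|_{L^3(A)}.
\]
Both $B$ and $B'$ lie in $A$ and have volume at least $r^3/C$, so both
means are within $C\|\nabla u\|_{L^3(A)}$ of $a$. In general, cut a
minimizing geodesic from $x$ to $y$ into $L$ equal pieces, centre a ball
of radius $r$ at each interior division point, and apply the first case
$L$ times. All the balls $A$ that occur lie in $B^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
\emph{The chain.} Let $o$ be the initial point of the path. Choose $t$
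uniformly in $[0,D]$, and let $p$ be the first point of the path at
distance $t$ from $o$. (The hitting time is monotone in $t$, so $p$ is
measurable.) If $p\in B(z,r)$, then $|t-d(o,z)|\le r$. Hence
\begin{equation}\label{spread}
\PP(p\in B(z,r))\le 2r/D\qquad(z\in X,\ r>0).
\end{equation}
Let $\gamma$ be the first element, in a fixed enumeration of $\Gamma$,
with $d(\phi(\gamma),p)\le L$. Take $(w_j)$ as in Lemma~\ref{path},
independent of $t$, and set
\[
B_j=B(p,2^j)\quad(j\le0),\qquad\qquad
B_j=B(\phi(\gamma w_j),1)\quad(j\ge1).
\]
For every $j\in\Zz$, Lemma~\ref{means} applies to $B=B_j$ and
$B'=B_{j-1}$.

\smallskip
\emph{The chain is spread out.} Put $m_j=\sup_{z\in X}\PP(z\in B_j^*)$. We
claim that
\begin{equation}\label{mj}
m_j\le C\,2^j/D\quad(j\le0),\qquad\qquad
m_j\le C\min(D^{-1},j^{-4})\quad(j\ge1).
\end{equation}
The first bound is a case of \eqref{spread}. For the second,
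\eqref{spread} shows that $\gamma$ takes each value with probability at
most $2L/D$. Conditioning either on $w_j$ or on $\gamma$, we get
$\PP(\gamma w_j=g)\le\min(2L/D,Cj^{-4})$ for every $g$. Now $z\in B_j^*$
means that $\gamma w_j$ lies in $\phi^{-1}(B(z,2L))$. By \eqref{qi} this
set has diameter at most $5L^2$, and so has at most $C$ elements. This
proves \eqref{mj}. Consequently
\begin{equation}\label{sum}
\sum_{j\in\Zz}m_j^{1/3}\le
C\Bigl(D^{-1/3}+\sum_{1\le j\le D^{1/4}}D^{-1/3}
+\sum_{j>D^{1/4}}j^{-4/3}\Bigr)\le CD^{-1/12}.
\end{equation}

\emph{Summing along the chain.} Let $u$ be a compactly supported Lipschitz
function equal to $1$ on $K$, and let $a_j$ be the expectation of
$u_{B_j}$. For $j\le0$ we have $|a_j-1|\le2^j\operatorname{Lip}(u)$,
because $u(p)=1$. For $j\ge1$ we have $|B_j|\ge1/C$, so
$|a_j|\le Cm_j\int_X|u|$ by Fubini's theorem. Thus $a_j\to1$ as
$j\to-\infty$, and $a_j\to0$ as $j\to+\infty$. By Jensen's inequality,
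Lemma~\ref{means} and Fubini's theorem,
\[
|a_j-a_{j-1}|^3\le C\,\EE\int_{B_j^*}|\nabla u|^3
\le C\,m_j\int_X|\nabla u|^3.
\]
Taking cube roots and using \eqref{sum}, we conclude that
\[
1\le\sum_{j\in\Zz}|a_j-a_{j-1}|\le CD^{-1/12}\,\|\nabla u\|_{L^3(X)}.
\]
Hence $\int_X|\nabla u|^3\ge D^{1/4}/C$.
\end{proof}

\subsection{Proof of the hyperbolic case}

\begin{theo}\label{hyp}
Let $X,X_0$ be models of groups $\Gamma,\Gamma_0$, at least one of which
is of type {\rm(H)}. Then every conformal diffeomorphism $c:X\to X_0$ is a
quasi-isometry.
\end{theo}

\begin{proof}
A model of a group of type (H) is unbounded, so by Proposition~\ref{key}
it contains compact sets of arbitrarily large capacity. By conformal
invariance both $X$ and $X_0$ contain such sets. Lemma~\ref{bounded} and
Theorem~\ref{growth} then show that both groups are of type (H).

Let $x,y\in X$ with $d(x,y)\le1$, and let $K$ be a minimizing geodesic
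between them. By \eqref{upper} and (B2),
\[
\capac(c(K))=\capac(K)\le|B(x,2)|\le C.
\]
Proposition~\ref{key}, applied in $X_0$, gives $d(c(x),c(y))\le C$.
Subdividing geodesics, we obtain $d(c(x),c(y))\le C\,d(x,y)+C$ for all
$x,y\in X$. The same reasoning applies to $c^{-1}$, so $c$ is a
quasi-isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma_0$ act geometrically on a complete manifold $X_0$ homeomorphic
to $\Rr^3$, so that $X_0$ is a model of $\Gamma_0$. Let $X$ be a model of
$\Gamma$ which is conformal to $X_0$. If one of the two groups is of type
(H), then $X$ and $X_0$ are quasi-isometric by Theorem~\ref{hyp}.
Otherwise both groups are of type (P), and both are virtually $\Zz^3$ by
Theorem~\ref{par}. In either case $\Gamma$ is quasi-isometric to $X_0$.
\end{proof}

\section{Final remarks}\label{sec:final}

Since conformal flatness was never used, Theorem~\ref{main} covers
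$\mathbf{Nil}$, $\mathbf{Sol}$ and $\widetilde{\mathrm{SL}_2(\Rr)}$, the
three Thurston geometries left open in~\cite[Section~5]{M}. Likewise
Theorem~\ref{hyp}, which has no topological hypothesis, contains
\cite[Theorem~5.1]{M}. These extensions can also be reached by the
isoperimetric route described in the introduction, and we claim no
priority for the statements.

Section~\ref{sec:hyp} adapts to any dimension $n\ge2$. One defines
capacity with the exponent $n$ and assumes $|B(e,r)|\ge r^{n+1}/C$. Then
\eqref{sum} becomes $\sum_j m_j^{1/n}\le CD^{-1/(n(n+1))}$, and
Proposition~\ref{key} becomes $\capac(K)\ge D^{1/(n+1)}/C$. Dimension
three is important only in the parabolic case, where it forces the groups
to be virtually abelian of small rank.

\end{document}
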